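\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eproof}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\maxlife}{\textsc{Max LifeTime}}
\newcommand{\broadcast}{\textsc{Min Energy Broadcast}}
\newcommand{\linkalg}{\textsc{link-alg}}
\newcommand{\lifealg}{\textsc{life-alg}}
\newcommand{\lp}{\mathsf{lp}}

\title{Maximum-lifetime broadcast in ad-hoc networks:\\
constant approximation for every instance in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \maxlife\ problem asks for a schedule of transmission ranges that lets a
source broadcast to an ad-hoc network for as long as the batteries of the nodes
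allow. Constant-factor solutions are known for random networks. For arbitrary
points in the plane, the best known ratio has been $O(\log n)$ since 2003.

We give a randomized constant-factor approximation algorithm for \emph{every}
instance in the plane. The battery, the available ranges and the energy of each
range may vary arbitrarily from node to node. If each battery suffices for about
$2\log n$ transmissions, the schedule can be made to consist of whole broadcast
operations. The main step is to show that the cut relaxation of \broadcast\ with
arbitrary node-dependent costs has constant integrality gap in the plane.

Finally, we show that dimension two is the limit: in three dimensions, \maxlife\
is hard to approximate within $o(\log n)$, even with equal batteries and quadratic
energy.
\end{abstract}

\section{Introduction}

\paragraph{Energy and lifetime in ad-hoc networks}
Let $S$ be a set of $n$ nodes in the Euclidean plane, one of which is the
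\emph{source} $s$. A node $v$ may stay silent, or transmit with a range $r$ from a
finite set $\Gamma_v$. In the latter case it spends energy $e_v(r)$ and is heard
by all nodes within distance $r$. A choice of ranges is a \emph{broadcast
assignment} if a message from $s$ can reach every node. \broadcast\ asks for a
broadcast assignment of least total energy. In the classical setting all ranges
are available and $e_v(r)=r^2$. There the MST heuristic has ratio~6 \cite{A05},
and the algorithm of \cite{CFM07} has ratio about~4.2.

A network that repeats one cheap assignment soon exhausts the nodes on which it
relies. This motivates \maxlife\ \cite{CKOZ03}. Each node has a battery $B_v>0$. A
\emph{schedule} is a list of broadcast assignments $r_1,r_2,\dots$ with durations
$z_1,z_2,\ldots\ge0$ such that
\[
 \sum_t z_t\,e_v(r_t(v))\le B_v\qquad\text{for every }v\in S .
\]
The goal is to maximize the \emph{lifetime} $\sum_t z_t$. The schedule is
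\emph{integral} if all durations are integers, in which case its lifetime is a
number of broadcast operations.

Calamoneri, Clementi, Monti, Rossi and Silvestri \cite{CCMRS08} achieve a constant
fraction of the optimal lifetime on random grids, by rotating the transmission
task within square cells; see \cite{CCFS07} for uniformly random points. These
results rely on all cells being about equally populated. For arbitrary instances,
C\u{a}linescu, Kapoor, Olshevsky and Zelikovsky \cite{CKOZ03} obtain ratio
$O(\log n)$; see also \cite{ELNSS11,OY05}. To the best of our knowledge, no better
ratio was known in the plane, even in the classical setting with equal batteries.
Constant ratios are known when all nodes share a single range (by combining
\cite{AEMN06} with the reduction below), for packing connected dominating sets in
undirected minor-free graphs \cite{EKV13}, and for variants in which a node pays
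separately for each receiver \cite{NS12}.

\maxlife\ reduces to \broadcast\ with the energy of each node multiplied by its
own price \cite{CKOZ03}. The prices are the obstacle. They destroy the relation
between the cost of a transmission and the area it covers, on which the bounds of
\cite{A05,CCMRS08,CFM07} are based. They also make the problem directed, since a
link may be free in one direction and very expensive in the other.

\paragraph{Our results}
\textbf{1)} We give a constant-factor approximation algorithm for \broadcast\ in
the plane with \emph{arbitrary} range sets $\Gamma_v$ and \emph{arbitrary}
non-negative costs $e_v$ (Theorem~\ref{thm:main}). The guarantee holds against the
natural cut relaxation. The best ratio previously known to us is the $O(\log n)$
of \cite{CKOZ03}.

\noindent\textbf{2)} We derive a constant-factor approximation algorithm for
\maxlife\ on every instance in the plane (Theorem~\ref{thm:life}). The schedule
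can be made integral if no single transmission uses more than a
$1/\lceil2\log(2n)\rceil$ fraction of a battery; we do not know whether this
condition can be removed. Both results extend to strong connectivity. The
algorithms are centralized and randomized, and the constant is very large.

\noindent\textbf{3)} In three dimensions, \maxlife\ is as hard to approximate as
the fractional domatic number, up to a constant factor, already in the classical
setting with equal batteries (Theorem~\ref{thm:3d}). So the logarithmic ratio
cannot be improved there, under a standard complexity assumption.

\medskip
The algorithm for 1) combines the cycle contraction of Edmonds \cite{E67} with
quasi-uniform sampling, developed for geometric set cover by Varadarajan
\cite{V10} and by Chan, Grant, K\"onemann and Sharpe \cite{CGKS12}. The idea of
paying for two kinds of arcs in two different ways appears in the work of
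Friggstad and Mousavi \cite{FM21} on directed Steiner trees.

Solving a new covering problem after every round of contractions would lose a
factor $\log n$. One family of samples must therefore serve all the contracted
sets, although these sets depend on the samples and may cross each other in the
plane. We handle the dependence by a sampling rule under which a set built from
cheap random choices is also built when the expensive disks are removed from the
samples. We handle the crossings by finding in each relevant set a highly
connected \emph{kernel}, which can be redrawn at random so as to avoid most other
kernels.

\paragraph{Paper's organization}
Section~\ref{sec:alg} describes the algorithm and bounds its cost in terms of its
random choices. Section~\ref{sec:picks} bounds the expected weight of these
choices. Section~\ref{sec:life} deals with the lifetime.

\subsection{Preliminaries}

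Nodes are distinct points. Coordinates, squared ranges, energies and batteries are
rational, and we assume that a broadcast assignment exists. If all ranges are
available, $\Gamma_v$ is the set of distances from $v$ to the other nodes. A silent
node has range~0 and spends nothing. Logarithms are in base~2.

A \emph{disk} $D$ is a pair $(v,r)$ with $r\in\Gamma_v$, identified with the closed
disk of radius $r$ and center $c(D)=v$. Its \emph{weight} is $w(D)=e_v(r)$. The
disk \emph{meets} $U\subseteq S$ if it contains a node of $U$. It \emph{enters} $U$
if it meets $U$ and $c(D)\notin U$.

A set $F$ of disks is \emph{feasible} if every node can be reached from $s$ along
arcs $(c(D),v)$ with $D\in F$ and $v\in D$. Giving each node the largest of its
ranges in $F$ then yields a broadcast assignment of energy at most $w(F)$. The
optimum is at least
\[
 \lp=\min\Big\{\sum_D w(D)x_D\ :\ 0\le x\le 1,\
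 \sum_{D\text{ enters }U}x_D\ge1\ \text{ for all }\
 \emptyset\ne U\subseteq S\setminus\{s\}\Big\}.
\]
This program is solvable in polynomial time, since a violated constraint can be
found by minimum-cut computations. The only metric property we need is the
following well-known one.

\begin{fact}\label{fact:cross}
Let $p\in D$ and $p'\in D'$. If the segments $[c(D),p]$ and $[c(D'),p']$ have a
common point, then $p'\in D$ or $p\in D'$.
\end{fact}

\noindent Indeed, by the triangle inequality through the common point,
$|c(D)-p'|+|c(D')-p|$ is at most the sum of the two radii.

\section{A constant-factor solution}\label{sec:alg}

\begin{theorem}\label{thm:main}
There are an absolute constant $\rho$ and a randomized algorithm, running in
expected polynomial time, that for every instance in the plane returns a broadcast
assignment of energy at most $\rho\cdot\lp$.
\end{theorem}

\paragraph{From fractions to copies}
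Let $x$ be an optimal solution of the relaxation, and let $\nu$ be the number of
disks. If $\lp=0$, the support of $x$ is feasible and has weight~0. Otherwise,
scale the weights so that $\lp=\nu$. Put $h=\max\{22,\lceil\log\nu\rceil\}$ and
$k=2^h$.

Discard the disks with $x_D<1/(2\nu)$; every constraint loses at most $1/2$.
Replace each remaining disk by $\lceil2kx_D\rceil\le4kx_D$ copies. Raise each
weight $w$ to the least number $2^i\ge w$ with integer $i\ge1$, which is at most
$2w+2$, and call $i$ the \emph{class} of the copy. From now on, ``disk'' means
copy, different copies count as different disks, and $w$ denotes the new weight.
We have that
\begin{equation}\label{eq:k}
 \text{every non-empty }U\subseteq S\setminus\{s\}
 \text{ is entered by at least $k$ disks,}
\end{equation}
and that
\begin{equation}\label{eq:W}
 W:=\frac1k\sum_D w(D)\le 8\,\lp+8\nu=16\,\lp .
\end{equation}
Fix a total order of the disks by \emph{non-increasing} class.

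\paragraph{Groups and kernels}

\begin{definition}
A \emph{group} is a non-empty set $C\subseteq S\setminus\{s\}$ together with an
integer \emph{level} $b(C)\ge0$. A disk is \emph{light} for $C$ if its class is at
most $b(C)$, and \emph{heavy} otherwise. The \emph{own} disks of $C$ are the light
disks centered in $C$. The group is \emph{rich} if at least $k/4$ light disks enter
it, and \emph{poor} otherwise.
\end{definition}

\noindent For $K\subseteq C$, a \emph{route} in $K$ is a sequence
$p_0,Q_1,p_1,\dots,Q_g,p_g$, where the $p_t$ are nodes of $K$ and $Q_t$ is an own
disk of $C$ containing $p_{t-1}$ and $p_t$.

\begin{lemma}\label{lem:kernel}
Given a poor group $C$, one can compute in deterministic polynomial time a
non-empty set $K(C)\subseteq C$, called its \emph{kernel}, such that:
\begin{description}
\item[i)] more than $k/2$ heavy disks meet $K(C)$;
\item[ii)] any two nodes of $K(C)$ are joined by $k/8$ routes in $K(C)$, no two of
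which share a disk.
\end{description}
\end{lemma}

\noindent\emph{Proof.}
For $K\subseteq C$, let $d(K)$ be the number of own disks meeting both $K$ and
$C\setminus K$. Since $d(C)=0$, there is an inclusion-minimal non-empty $K$ with
$d(K)<k/4$. We find one by shrinking $C$ repeatedly: for $u,u'\in K$, minimizing
$d$ over the subsets of $K\setminus\{u'\}$ that contain $u$ is a minimum-cut
problem.

A light disk entering $K$ either enters $C$ or is counted by $d(K)$. So fewer than
$k/2$ light disks enter $K$, and i) follows from~(\ref{eq:k}).

Split $K$ into non-empty parts $K_1,K_2$, and let $a$ be the number of own disks
meeting both. A disk counted by $d(K_1)$ or $d(K_2)$ either meets both parts, or
meets exactly one of them and also $C\setminus K$. By minimality,
\[
 k/2\le d(K_1)+d(K_2)\le 2a+d(K)<2a+k/4 ,
\]
so $a>k/8$. Now ii) follows from the integral max-flow min-cut theorem, applied to
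the incidence graph between the nodes of $K$, with infinite capacity, and the own
disks, with capacity one. \eproof

\paragraph{The sampling rule}
For $j=21,\dots,h$, let $R_j$ contain each disk independently with probability
$2^{j-h}$. The samples are independent of each other and are drawn once, at the
start. Notice that $R_h$ contains all disks.

The \emph{bundle} $\tau$ of a poor group $C$ is the ordered list of the heavy disks
meeting $K(C)$. The \emph{size} of $C$ is the power of two $M\ge1$ with
$Mk/2<|\tau|\le Mk$. Put $m_j=M2^j$. Starting from its heaviest end, cut $\tau$
into consecutive \emph{blocks} $P_{21},P_{22},\dots,P_h$, where
\[
 |P_j|=\big\lceil 8\cdot2^{h-j}m_j^{2/3}\big\rceil\qquad(21\le j<h)
\]
and $P_h$ is the remainder. The remainder is non-empty, because the other blocks
have total length at most $9Mk\sum_{j\ge21}2^{-j/3}<Mk/2$.

\begin{definition}
A disk $D\in P_j$ is \emph{acceptable} for $C$ if $D\in R_j$ and $\tau\cap R_j$
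contains at most $2m_j$ disks of the same class as $D$. The \emph{pick} of $C$ is
the first acceptable disk of $\tau$.
\end{definition}

\noindent As $|\tau|\le m_h$, all disks of $P_h$ are acceptable, so the pick
exists.

\medskip\noindent\textbf{Algorithm \linkalg.} All ties, including the choice of the
next step, are broken by fixed deterministic rules. The ties in step b.\ are broken
by fixed orders of the disks and of the nodes.
\begin{description}
\item[a.] Every node $v\ne s$ forms a group of level~0 and gets $\pi(v)=0$. Steps
b.\ and c.\ are repeated as long as one of them applies.

\item[b.] Take a current group $C$ that has no \emph{link}, and give it one.

If $C$ is poor, its link is $(D,v)$, where $D$ is its pick and $v\in D\cap C$. Set
$y_C=0$.

If $C$ is rich, its link is a pair $(D,v)$ minimizing $w(D)-\pi(v)$ over all disks
$D$ entering $C$, light or heavy, and all $v\in D\cap C$. Let $y_C$ be this
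minimum, and add $y_C$ to $\pi(u)$ for every $u\in C$.

\item[c.] Take a \emph{cycle}, that is, distinct current groups $C_1,\dots,C_g$
($g\ge1$) with links $(D_t,v_t)$ such that $c(D_t)\in C_{t-1}$ for all $t$, where
$C_0=C_g$. Replace them by their union, a new group with no link whose
\emph{children} are $C_1,\dots,C_g$. Its level is the maximum of the levels of the
children and of the classes of the picks of the poor children.

\item[d.] For a group $C$ and $v\in C$, define $A(C,v)=\emptyset$ if $C$ has no
children. Otherwise, number its children cyclically as in c., so that $v\in C_1$,
and put
\[
 A(C,v)=A(C_1,v)\cup\bigcup_{t=2}^g\big(\{D_t\}\cup A(C_t,v_t)\big).
\]
Return the union $F$ of the sets $\{D\}\cup A(C,v)$ over the final groups $C$,
where $(D,v)$ is the link of $C$.
\end{description}

The current groups always partition $S\setminus\{s\}$, and all the groups of a run
form a forest. Two groups are disjoint unless one is a descendant of the other; a
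group counts as its own descendant. A cycle with $g\ge2$ reduces the number of
current groups. A cycle with $g=1$ can only come from a pick, so it raises the
level. Hence the algorithm runs in polynomial time. Steps b.\ and c.\ preserve the
invariant
\begin{equation}\label{eq:inv}
 \pi(v)\le w(D)\quad\text{whenever $D$ enters a current group $C$ and }
 v\in D\cap C ,
\end{equation}
and in particular $y_C\ge0$ for all $C$.

Let $N$ be the set of all picks of the run, and let $N_i$ be the set of those of
class $i$. A disk picked by many groups is counted once. The theorem rests on two
lemmas. The first holds for every outcome of the samples; the second is proved in
Section~\ref{sec:picks}.

\begin{lemma}\label{lem:cost}
The set $F$ is feasible, and $w(F)\le3w(N)+4W$.
\end{lemma}

\begin{lemma}\label{lem:picks}
$\mathbf E[w(N)]=O(W)$.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:cost}}
By induction, all of $C$ is reached from $v$ using $A(C,v)$. The final groups all
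have links and form no cycle, so following links from any of them leads to $s$.
Thus $F$ is feasible.

Suppose that step d.\ uses the link $(D,v)$ of a rich group $C$. By step b., $w(D)$
is the sum of $y_{C'}$ over the descendants $C'$ of $C$ that contain $v$. These
form a downward path from $C$, and step d.\ uses the link of none of them except
$C$. The paths of different used links are therefore disjoint, and
\begin{equation}\label{eq:F}
 w(F)\le w(N)+\sum_C y_C .
\end{equation}
We bound the sum in three steps. Groups of level~0 are poor and contribute nothing.

\begin{description}
\item[a) Chains.]
For every group that has a child of its own level, choose one such child as its
predecessor. This partitions the groups of positive level into \emph{chains}, each
of a single level. The first group of a chain of level $b$ has no proper
descendant of level $b$, and it contains the center of a pick of class $b$. So the
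first groups of the chains of level $b$ are pairwise disjoint, and there are at
most $|N_b|$ such chains.

\item[b) Marks.]
Give a chain $C_1\subseteq\dots\subseteq C_g$ its own time line $[0,\theta_g)$,
where $\theta_t=y_{C_1}+\dots+y_{C_t}$. For every chain, of level $b$ say, mark the
last $2^b$ units of its time line. If the parent of its last group is the
$(u+1)$-th group of another chain, also mark $[\theta_u-2^b,\theta_u)$ on the time
line of that chain. Marks are truncated at~0. The total marked time is at most
$2\sum_b2^b|N_b|=2w(N)$.

\item[c) Unmarked time.]
Let $\theta\in[\theta_{t-1},\theta_t)$ be an unmarked instant of a chain
$C_1,\dots,C_g$ of level $b$. Then $y_{C_t}>0$, so $C_t$ is rich. Let $D$ be any of
the at least $k/4$ light disks entering $C_t$, let $i\le b$ be its class, and let
$u\ge t$ be the last index with $c(D)\notin C_u$. Applying (\ref{eq:inv}) to $C_u$
and to a node of $D\cap C_t$ gives $\theta_u-\theta_{t-1}\le2^i$. Hence
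\begin{equation}\label{eq:window}
 \theta\in[\theta_u-2^i,\theta_u).
\end{equation}
Since $\theta$ is unmarked, $u<g$. So $c(D)$ lies in a child $C'\ne C_u$ of
$C_{u+1}$. If $b(C')\ge i$, then $C'$ would be the last group of a chain that marks
$\theta$. Therefore $b(C')<i\le b(C_{u+1})$.

In other words, $C_{u+1}$ is the first group containing $c(D)$ whose level is at
least the class of $D$. This group, and with it the chain and the interval in
(\ref{eq:window}), is determined by $D$ alone. Thus each disk $D$ accounts for at
most $w(D)$ units of unmarked time, while each unmarked instant is accounted for by
at least $k/4$ disks. The total unmarked time is at most $4W$.
\end{description}
We conclude that $\sum_Cy_C\le2w(N)+4W$, and the lemma follows from~(\ref{eq:F}).
\eproof

\paragraph{Proof of Theorem~\ref{thm:main}}
By (\ref{eq:W}) and Lemmas~\ref{lem:cost} and~\ref{lem:picks}, there is an absolute
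constant $\rho$ with $\mathbf E[w(F)]\le\rho\cdot\lp/2$. Repeat \linkalg\ with
fresh samples until $w(F)\le\rho\cdot\lp$. By Markov's inequality, the expected
number of runs is at most two. \eproof

\section{The weight of the picks}\label{sec:picks}

The proof of Lemma~\ref{lem:picks} uses two further lemmas. The first says that
disjoint groups can see a set of disks in only few ways. It is the only place
where geometry is needed. The \emph{trace} of a poor group $C$ on a set $T$ of
disks is the set of disks of $T$ that meet $K(C)$.

\begin{lemma}\label{lem:trace}
Consider pairwise disjoint poor groups of size $M$, any set $T$ of disks, and an
integer $\lambda\ge2$. The groups have $O(M\lambda^5|T|)$ distinct non-empty traces
on $T$ with at most $\lambda$ disks.
\end{lemma}

The second lemma controls the dependence of the groups on the samples. For a class
$i$, the \emph{$i$-reference run} is the run of \linkalg\ in which all disks of
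class at least $i$ are deleted from the samples $R_{21},\dots,R_{h-1}$. These disks
remain in the instance and in $R_h$. The run with the original samples is called
the \emph{real run}.

\begin{lemma}\label{lem:local}
Every group of level less than $i$ in the real run also occurs in the $i$-reference
run, with the same descendants.
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:trace}}
We first select many groups whose kernels can be drawn without interfering. We then
apply a standard counting argument based on planarity and on the sampling
technique of Clarkson and Shor \cite{CS89}; see, e.g., \cite{AKP21}. Keep one group
for each trace to be counted, and let $q$ be their number.

\begin{description}
\item[a) Removing conflicts.]
For each group $C$, fix a node $o\in K(C)$. For each disk $E$ of its trace, fix a
node $u_E\in E\cap K(C)$ and choose uniformly at random one of the $k/8$ routes
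from $u_E$ to $o$ given by Lemma~\ref{lem:kernel}. If $u_E=o$, the route has no
disks. A \emph{conflict} is an ordered pair $(C',C)$ of different groups such that
a disk on a chosen route of $C'$ meets $K(C)$.

Such a disk is centered in $C'$, hence outside $C$. The disks that meet $K(C)$ and
are centered outside $C$ include fewer than $k/4$ light ones and at most $Mk$ heavy
ones, so there are at most $2Mk$ of them. Each is an own disk of at most one group,
and lies on a chosen route of that group with probability at most $8\lambda/k$. So
the expected number of conflicts is at most $16M\lambda q$.

Fix routes attaining this bound. By Tur\'an's theorem, there are at least
$q/(32M\lambda+1)$ groups with no conflict among them. Let $\mathcal T$ be the
family of their traces.

\item[b) Planarity.]
For $T'\subseteq T$, let $G(T')$ be the graph on $T'$ in which $\{E,E'\}$ is an edge
if some member of $\mathcal T$ intersects $T'$ in exactly $\{E,E'\}$. We claim that
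$G(T')$ is planar.

Draw each vertex at the center of its disk. For an edge $\{E,E'\}$, choose a group
$C$ witnessing it. Draw the edge as the polygonal path that goes from $c(E)$ to
$u_E$, follows the chosen routes to $o$ and on to $u_{E'}$, and ends at $c(E')$.
Here a step $p,Q,p'$ of a route is drawn as $[p,c(Q)]\cup[c(Q),p']$. Every segment
of the path has the form $[c(Q),p]$ with $p\in Q\cap K(C)$, where $Q$ is $E$, $E'$
or a disk of a chosen route of $C$.

Take two edges with no common vertex, witnessed by $C$ and $C'$. No disk used for
the first edge meets $K(C')$. For $E$ and $E'$ this holds because they are not in
the trace of $C'$, and for the other disks because there is no conflict. The
symmetric statement holds too. By Fact~\ref{fact:cross}, the two paths are
disjoint.

A sufficiently small perturbation, followed by the removal of loops, puts the
drawing in general position and keeps such pairs disjoint. By the Hanani--Tutte
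theorem \cite{T70}, a graph is planar if it has a drawing in which any two edges
with no common vertex cross an even number of times. This proves the claim. In
particular, $G(T')$ has at most $3|T'|$ edges.

\item[c) Counting.]
Call two disks \emph{neighbors} if some member of $\mathcal T$ contains both. Given
$T''\subseteq T$, put each of its disks in $T'$ independently with probability
$1/\lambda$. A pair of neighbors in $T''$ becomes an edge of $G(T')$ with
probability at least $\lambda^{-2}(1-1/\lambda)^{\lambda-2}\ge1/(e\lambda^2)$. The
expected number of edges is at most $3|T''|/\lambda$. So $T''$ contains at most
$3e\lambda|T''|$ pairs of neighbors.

As this holds for every $T''$, we can list $T$ so that each disk has fewer than
$18\lambda$ later neighbors. A member of $\mathcal T$ is determined by its first
disk in this list and by its intersection with the later neighbors of that disk.
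Since $K_5$ is not planar, $\mathcal T$ shatters no five disks. By Sauer's lemma
\cite{S72}, such a family cuts at most $(a+1)^4$ subsets out of any $a$ disks. Thus
$|\mathcal T|\le(18\lambda)^4|T|$.
\end{description}
It follows that $q\le(32M\lambda+1)(18\lambda)^4|T|$. \eproof

\paragraph{Proof of Lemma~\ref{lem:local}}
Consider first a poor group whose real pick has class less than $i$. Its bundle and
its blocks depend only on its node set and its level. A disk of class less than $i$
is acceptable under the reference samples exactly when it is acceptable under the
real ones, because acceptability only involves sampled disks of its own class. A
disk of class at least $i$ is acceptable under the reference samples only if it
lies in $P_h$, and then it is also acceptable under the real ones. So the group has
the same pick under both families of samples.

We now show, by induction along the real run, that each group $C$ of level less
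than $i$ is created in the reference run with the same children and the same values
of $\pi$ on $C$. This is clear for the initial groups. Let $C$ have children
$C_1,\dots,C_g$. Their levels, and the classes of the picks of the poor ones, are
less than $i$. By induction they occur in the reference run, and each of them gets
there the same link and the same value $y$. For a poor child this was shown above.
For a rich child, step b.\ depends only on the values of $\pi$ on that child.

Some $C_t$ is contracted in the reference run, since otherwise that run would end
with a cycle. Look at the first contraction involving one of them, say $C_t$. Let
$G$ be the current group containing the center of the link of $C_t$; then $G$ is on
the contracted cycle. This center lies in $C_{t-1}$, which has not been contracted
yet, so $G$ is a descendant of $C_{t-1}$.

If $g=1$, then $G=C_t=C_{t-1}$. If $g\ge2$ and $G$ were a proper descendant of
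$C_{t-1}$, then the new group would be contained in $C_{t-1}$ and would contain
$C_t$, which is impossible. So $G=C_{t-1}$. Repeating the argument for
$C_{t-1},C_{t-2},\dots$ shows that the contracted cycle is $C_1,\dots,C_g$. It
creates $C$, with the same level and the same values of $\pi$. \eproof

\paragraph{Proof of Lemma~\ref{lem:picks}}
Let $kX_i$ be the number of disks of class at least $i$. Since
$\sum_{i\ge1}2^iX_i\le2W$, it suffices to prove that $\mathbf E|N_i|=O(X_i)$ for
every $i$.

Fix $i$. Picks taken from a block $P_{21}$ belong to $R_{21}$, so they contribute at
most $2^{21}X_i$ to $\mathbf E|N_i|$. For $21<j\le h$ and a power of two $M$, let
$N(j,M)$ be the set of disks of class $i$ that are picked from block $P_j$ by some
group of size $M$. We bound $\mathbf E|N(j,M)|$ for fixed $j$ and $M$.

\begin{description}
\item[a) A fixed family of disjoint groups.]
Condition on $R_j$ and on the restrictions of all samples to the classes below $i$.
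This determines the $i$-reference run. A \emph{candidate} is a poor group of that
run, of level less than $i$ and size $M$, whose block $P_j$ contains a disk of
class $i$ that is acceptable under the real sample $R_j$. Let $\mathcal G$ be the
family of candidates having no candidate as a proper descendant. Its members are
pairwise disjoint, and it is determined by the conditioning.

Let $C$ be a group of size $M$ that picks a disk of class $i$ from $P_j$ in the real
run. We claim that $C\in\mathcal G$. The pick is heavy, so $b(C)<i$. By
Lemma~\ref{lem:local}, $C$ is a candidate and has the same descendants in both
runs. If a proper descendant were a candidate, its real pick would have class at
least $i$, and this would force $b(C)\ge i$. The claim follows.

\item[b) Halving.]
Let $Z_h$ be the set of all disks of class at least $i$. The set $R_{j-1}\cap Z_h$
is independent of the conditioning. We may generate it as the last of the sets
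$Z_h\supseteq Z_{h-1}\supseteq\dots\supseteq Z_{j-1}$, where $Z_{l-1}$ keeps each
disk of $Z_l$ independently with probability $1/2$.

An \emph{interval} of a set of disks is a subset that is consecutive in that set,
in the fixed order. Call a set $Y\subseteq Z_l$ \emph{$l$-skewed} if it has an
interval $I$ with
\[
 \big|\,|I\cap Z_{l-1}|-|I|/2\,\big|>m_l^{2/3}.
\]
Let $\tau$ be the bundle of a group of size $M$, and let $j-1\le l\le h$. Suppose
that, for every $l'>l$, the set $\tau\cap Z_{l'}$ is not $l'$-skewed. Then every
interval $I$ of $\tau\cap Z_h$ satisfies
\begin{equation}\label{eq:balance}
 \big|\,|I\cap Z_l|-2^{l-h}|I|\,\big|
 \le\sum_{l'=l+1}^h2^{l-l'+1}m_{l'}^{2/3}
 \le2m_l^{2/3}\sum_{a\ge1}2^{-a/3}<8m_l^{2/3}.
\end{equation}
Since $2^{l-h}|\tau|\le m_l$ and $m_l\ge2^{21}$, this also gives
\begin{equation}\label{eq:small}
 |\tau\cap Z_l|\le2m_l .
\end{equation}

\item[c) Every pick lies in a small skewed trace.]
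Let $C$ be as in a), with bundle $\tau$. Its block $P_{j-1}$ precedes a disk of
class $i$, so it is an interval of $\tau\cap Z_h$.

Suppose that $\tau\cap Z_l$ is $l$-skewed for no $l\in\{j,\dots,h\}$. Then
(\ref{eq:balance}) and (\ref{eq:small}) hold for $l=j-1$. By the choice of the
block lengths, (\ref{eq:balance}) shows that $P_{j-1}$ contains a disk of
$R_{j-1}$. By (\ref{eq:small}), this disk is acceptable. This contradicts the fact
that the pick of $C$ lies in $P_j$.

So there is a largest $l\ge j$ for which $\tau\cap Z_l$ is $l$-skewed, and
(\ref{eq:small}) holds for this $l$. Let $T_l$ consist of $Z_l$ and the disks of
class $i$ in $R_j$. All these disks are heavy for $C$, so the trace of $C$ on $T_l$
is $\tau\cap T_l$. This trace contains the pick of $C$, and its intersection with
$Z_l$ is $l$-skewed. As the pick is acceptable, the trace has at most
$2m_l+2m_j\le4m_l$ disks.

\item[d) Summing up.]
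Fix $l$ and condition also on $Z_l$. By Lemma~\ref{lem:trace}, the family
$\mathcal G$ has $O(m_l^6|T_l|)$ non-empty traces on $T_l$ with at most $4m_l$
disks. For each of them, the intersection with $Z_l$ has at most $16m_l^2$
non-empty intervals. By Hoeffding's inequality, this intersection is $l$-skewed
with probability at most
\[
 16m_l^2\cdot2\exp\Big(-\frac{2m_l^{4/3}}{4m_l}\Big)
 =32\,m_l^2\exp\big(-m_l^{1/3}/2\big).
\]
Each of these traces contains at most $4m_l$ picks. Removing the conditioning and
using $\mathbf E|T_l|\le(2^l+2^j)X_i\le2m_lX_i$, we obtain
\[
 \mathbf E|N(j,M)|\le O(X_i)\sum_{l=j}^h m_l^{10}\exp\big(-m_l^{1/3}/2\big).
\]
\end{description}
For each integer $a$, at most $a^2$ triples $(j,M,l)$ satisfy $m_l=M2^l=2^a$. Hence
\[
 \mathbf E|N_i|\le2^{21}X_i
 +O(X_i)\sum_{a\ge1}a^2\,2^{10a}\exp\big(-2^{a/3}/2\big)=O(X_i).
\]
\eproof

\section{A schedule with long lifetime}\label{sec:life}

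We assume that no broadcast assignment has zero energy, since otherwise the
lifetime is unbounded. Let $L^*$ be the optimal lifetime, and put
$\eta=1/\lceil2\log(2n)\rceil$.

\begin{theorem}\label{thm:life}
For every instance of \maxlife\ in the plane, a schedule of lifetime at least
$L^*/(3\rho)$ can be computed in expected polynomial time. If $e_v(r)\le\eta B_v$
for all $v\in S$ and $r\in\Gamma_v$, the schedule can be chosen integral.
\end{theorem}

\noindent As in \cite{CKOZ03}, we use the packing method of Garg and K\"onemann
\cite{GK07}. We include the argument to obtain the integral statement.

\medskip\noindent\textbf{Algorithm \lifealg.} Every node starts with price $p_v=1$.
The following steps are repeated until some node has used more than a $1-\eta$
fraction of its battery.
\begin{description}
\item[a.] Apply Theorem~\ref{thm:main} to the costs $p_v\,e_v(\cdot)/B_v$. Let $r$
be the resulting assignment, and put $a_v=e_v(r(v))/B_v$.
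\item[b.] Add $r$ to the schedule with duration $z=\eta/\max_va_v$. In the integral
case, round $z$ down.
\item[c.] Multiply each price $p_v$ by $1+za_v/\eta$.
\end{description}

\paragraph{Proof of Theorem~\ref{thm:life}}
An iteration uses at most an $\eta$ fraction of each battery, so no battery is
exceeded. It uses at least an $\eta/2$ fraction of some battery; in the integral
case this holds because $\eta/\max_va_v\ge1$. So there are at most $2n/\eta$
iterations, and the prices have polynomial length.

Let $\Phi=\sum_vp_v$. Under the costs of step a., an optimal schedule has total
cost at most $\Phi$, so one of its assignments costs at most $\Phi/L^*$. Hence
$\sum_vp_va_v\le\rho\Phi/L^*$, and the iteration multiplies $\Phi$ by at most
$\exp(\rho z/(\eta L^*))$.

Since $1+u\ge2^u$ for $u\in[0,1]$, the node that stops the algorithm has price at
least $2^{1/\eta-1}$. The final lifetime $L$ thus satisfies
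\[
 2^{1/\eta-1}\le n\exp\Big(\frac{\rho L}{\eta L^*}\Big).
\]
Therefore $\rho L/L^*\ge(1-\eta\log(2n))\ln2\ge(\ln2)/2>1/3$. \eproof

\begin{corollary}
Minimum energy and maximum lifetime also have constant-factor approximation
algorithms in the plane when every assignment must let each node reach every other
node.
\end{corollary}

\noindent\emph{Proof.}
Give the arc $(u,v)$ the least energy with which $u$ can reach $v$ directly. A
cheapest spanning tree directed \emph{towards} $s$ can be found in polynomial time
\cite{E67}. Each node has at most one outgoing arc in such a tree, so the cheapest
one costs at most the optimum. Give each node the larger of its ranges in this tree
and in the solution of Theorem~\ref{thm:main}. This yields ratio $\rho+1$ for
arbitrary costs, and \lifealg\ applies unchanged. \eproof

\subsection{Three-dimensional networks}

The \emph{fractional domatic number} $f(H)$ of a graph $H$ with $q$ vertices is the
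largest total weight that can be put on its dominating sets so that each vertex
lies in sets of total weight at most one. Clearly $1\le f(H)\le q$.

\begin{theorem}\label{thm:3d}
Given $H$, one can construct in polynomial time an integer $J$ and an instance of
\maxlife\ in $\mathbb R^3$, with equal batteries, all ranges available and
$e_v(r)=r^2$, such that $Jf(H)\le L^*\le38Jf(H)$.
\end{theorem}

Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS02} prove that the domatic
number has no $(1-\epsilon)\ln q$ approximation unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. Their reduction separates
graphs with many disjoint dominating sets from graphs in which every dominating set
is large, so the bound applies to $f(H)$ as well. Under the same assumption,
\maxlife\ therefore has no $o(\log n)$ approximation in $\mathbb R^3$.

\paragraph{Proof of Theorem~\ref{thm:3d}}
Name the $2q+1$ points $(t,t^2,t^3)$, $t=1,\dots,2q+1$, as $s$ and $a_v,b_v$ for the
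vertices $v$ of $H$. Consider all segments $[s,a_v]$, and the segments $[b_u,a_v]$
with $v$ equal or adjacent to $u$. No four of the points are coplanar, and their
coordinates are polynomially bounded integers. So there is
$\sigma=1/\mathrm{poly}(q)$ that bounds from below the distance between segments
with no common endpoint, the angle between segments with a common endpoint, and the
distance from each $a_v$ to the segments not ending at it.

Put $\epsilon=\sigma/(6q)$. Shorten each $[b_u,a_v]$ so that it stops at a distance
between $\epsilon$ and $2\epsilon$ from $a_v$. The segments at $s$ form one
\emph{wire}, and those at $b_u$ form the wire of $u$. Different wires are at
distance at least some $\delta=1/\mathrm{poly}(q)$.

For an integer $J\ge4$, put $\gamma=\epsilon/\sqrt{qJ}$. Place nodes along all
segments, including their endpoints, with gaps at most $\gamma$. This takes
$\mathrm{poly}(q)\sqrt J$ \emph{wire nodes}. Place a \emph{cluster} of $J$ further
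nodes within distance $\gamma$ of each $a_v$. All batteries equal $9\epsilon^2$.

Wire nodes can use range $\gamma$ for time $qJ$, and the nodes of a cluster, taking
turns, can use range $3\epsilon$ for time $J$. The wires together with the clusters
of a dominating set give a broadcast. Hence $L^*\ge Jf(H)$.

Conversely, take any schedule. The assignments in which some wire node has range at
least $\delta$ last at most $\mathrm{poly}(q)\sqrt J$ in total. We choose
$J=\mathrm{poly}(q)$ so that this is at most $J$. Those in which some cluster node
has range at least $\sigma/2$ last at most $36qJ\epsilon^2/\sigma^2\le J$.

In every other assignment, the wire of $u$ must be entered from the cluster of a
vertex equal or adjacent to $u$, with range at least $\epsilon/2$. So the clusters
using such a range form a dominating set. A cluster can do so for time at most
$36J$, so these assignments last at most $36Jf(H)$. Altogether,
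$L^*\le2J+36Jf(H)\le38Jf(H)$. \eproof

\end{document}
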